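\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,mathtools}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\sA}{\mathcal A}
\newcommand{\sF}{\mathcal F}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\sU}{\mathcal U}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{questionone}{Question 1}
\newtheorem*{questiontwo}{Question 2}
\theoremstyle{definition}
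\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Antilinear Representations and the Spectrum of a Generic K\"ahler Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the eigenspaces of the Hodge Laplacian of a compact K\"ahler manifold as the metric varies in a fixed K\"ahler class. We prove that for a generic metric the positive spectrum on primitive coclosed $(p,q)$-forms is simple, as conjectured by Jakobson, Strohmaier and Zelditch.

More generally, for metrics invariant under a finite group of holomorphic and antiholomorphic maps, the generic eigenspaces are irreducible real or antilinear representations, and their dimensions are given by Dyson's Tenfold Way. We also show that the distinct positive eigenvalues are generically algebraically independent.
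\end{abstract}

\maketitle

\section*{Introduction}

Multiple eigenvalues are expected to come from symmetries, and since the work of Wigner \cite{Wig} and Dyson \cite{Dys} it has been understood that antilinear symmetries must be counted among them. In Riemannian geometry the basic result is Uhlenbeck's theorem that the Laplacian on functions has simple spectrum for a generic metric \cite{Uhl}. This remains true inside a conformal class \cite{BW}, and there are versions for differential forms in dimension three \cite{EPS} and for coexact $2$-forms in dimension five \cite{GH}. For metrics with a finite symmetry group, generic irreducibility of the eigenspaces on functions was proved by Zelditch \cite{Zel} under additional hypotheses, and in general by Morozov and Shelukhin \cite{MS}.

These results say nothing about K\"ahler metrics of complex dimension at least two, which are nowhere dense among Riemannian metrics and do not stay K\"ahler under a non-constant conformal change. We determine the generic multiplicities when
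\begin{itemize}
\item $M$ is any compact connected complex manifold of dimension $n\geq2$, with a K\"ahler form $\omega$, and
\item the metric varies only within its K\"ahler class, so that it has the form $\omega_\phi=\omega+i\partial\db\phi$.
\end{itemize}
A property is \emph{generic} if it holds for a residual set of potentials $\phi$ in the $C^\infty$ topology.

\subsection*{Primitive Coclosed Forms}

Let $\Delta=\db\db^*+\db^*\db$, which is half of the Hodge Laplacian. It commutes with $\partial$, $\db$, the Lefschetz operator and their adjoints, so its eigenvalues are always multiple. One removes this multiplicity by passing, for $\lambda>0$, to the spaces
\[
W^{p,q}_\lambda\coloneqq\{\alpha\in\Omega^{p,q}(M)\mid \alpha\text{ is primitive},\ d^*\alpha=0,\ \Delta\alpha=\lambda\alpha\}.
\]
Complex conjugation exchanges $W^{p,q}_\lambda$ and $W^{q,p}_\lambda$.

\begin{questionone}
For a generic K\"ahler metric, is $\dim W_\lambda^{p,q}\leq 1$ for all $p$, $q$ and $\lambda>0$?
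\end{questionone}

Jakobson, Strohmaier and Zelditch conjectured a positive answer in their work on quantum ergodicity \cite[Rem.\ 4.2]{JSZ}; see also \cite[\S1.3]{GH}. For curves it follows from \cite{BW}. We know of no earlier result on the conjecture when $n\geq2$. Our first theorem proves it in every K\"ahler class, and also separates the different bidegrees.

\begin{theoremA}
For a generic metric in the class of $\omega$, and every positive eigenvalue $\lambda$, there is exactly one pair $p\geq q$ with $W_\lambda^{p,q}\neq0$, and for this pair $\dim_\bC W_\lambda^{p,q}=1$.
\end{theoremA}

The case $p=q=0$ is Uhlenbeck's theorem inside a K\"ahler class.

\subsection*{Antilinear Symmetries}

Now let $G$ be a finite group acting faithfully on $M$ by isometries, each of which is holomorphic or antiholomorphic, and let $H$ be the subgroup of holomorphic ones. The group acts linearly on forms by $g\alpha=(g^{-1})^*\alpha$. It also acts on each $W_\lambda^{p,q}$, by
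\[
g\star\alpha\coloneqq g\alpha\quad(g\in H),\qquad g\star\alpha\coloneqq\overline{g\alpha}\quad(g\in G\setminus H).
\]
This is an \emph{antilinear representation}: $H$ acts linearly and $G\setminus H$ acts antilinearly. If $G=H$, this just means a complex representation.

\begin{questiontwo}
For a generic $G$-invariant metric, how does $W_\lambda^{p,q}$ decompose?
\end{questiontwo}

Here we follow Rumynin and Taylor \cite{RT}, who treat the subgroup $H\leq G$ and the extension $\bC/\bR$ on an equal footing, and classify the irreducible real and antilinear representations of $G$ simultaneously. The answer involves both kinds.

\begin{theoremB}
For a generic $G$-invariant metric in the class of $\omega$, and every positive eigenvalue $\lambda$, there is exactly one pair $p\geq q$ with $W_\lambda^{p,q}\neq0$. For this pair:
\begin{itemize}
\item if $p\neq q$, then $W_\lambda^{p,q}$ is an irreducible antilinear representation of $G$,
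\item if $p=q$, then the real forms in $W_\lambda^{p,p}$ are an irreducible $\bR$-linear representation of $G$.
\end{itemize}
\end{theoremB}

Theorem A is the case $G=1$. When $H\neq G$ there are ten possibilities, which we list in Table \ref{tab:ten}.

\subsection*{Relations Between Eigenvalues}

The same argument rules out polynomial relations between different eigenvalues. For generic non-resonance of Dirichlet eigenvalues of Euclidean domains, see \cite{PS}.

\begin{theoremC}
For a generic $G$-invariant metric in the class of $\omega$, the distinct positive eigenvalues of $\Delta$ on forms of all degrees are algebraically independent over $\bQ$.
\end{theoremC}

\subsection*{The Method}

First order perturbation theory is not enough here (Example \ref{eg:torus}), so we use all orders. If an eigenvalue cannot be split, we may take the metric to be flat near a point. The $m$th variation of the eigenvalue is then a function of $m$ points, which continues to complex points and has poles where two of them are null-separated. We compute its leading coefficient along a chain of null segments (Theorem \ref{thm:residue}). These coefficients detect every self-adjoint endomorphism of $\bigoplus W_\lambda^{p,q}$ which respects the bidegree and the linear and antilinear symmetries (Proposition \ref{prop:detect}).

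The principle that a persistent degeneracy forces a singular kernel to be smooth goes back to Henry's work on boundary perturbations \cite{Hen}; a recent argument of this kind is in \cite{FHL}. Making consecutive points null-separated in order to single out one ordering is a device from quantum field theory \cite{AEKMS}.

\subsection*{Loose Ends}

We do not compute the codimension of the set of metrics with a reducible eigenspace. Our method also needs local perturbations, so it does not apply to finite-dimensional families such as K\"ahler--Einstein metrics.

\section{Eigenspaces and Associated Algebras}

In this section we describe the algebraic structure of an eigenspace, and use it to write down the variation of $\Delta$. Throughout, $\lambda$ is a positive eigenvalue of $\Delta$ on complex forms.

\subsection{Notation}

All brackets are graded commutators. We write $L=\omega\wedge(-)$ and $\Lambda=L^*$, and use the K\"ahler identities \cite[\S1.2, \S3.1]{Huy}:
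\begin{gather*}
[\Lambda,\partial]=i\db^*,\qquad[\Lambda,\db]=-i\partial^*,\qquad[L,\partial^*]=i\db,\qquad[L,\db^*]=-i\partial,\\
[\partial,\partial^*]=[\db,\db^*]=\Delta,\qquad[\Lambda,L]=n-\deg.
\end{gather*}
All other brackets between these six operators vanish, and $\Delta$ commutes with each of them. We set
\[
E_\lambda\coloneqq\ker(\Delta-\lambda),\qquad N_\lambda\coloneqq E_\lambda\cap\ker\partial^*\cap\ker\db^*,\qquad W_\lambda\coloneqq N_\lambda\cap\ker\Lambda=\bigoplus_{p,q}W_\lambda^{p,q}.
\]
We write $\Pi$ for the orthogonal projection onto $E_\lambda$, and $R$ for the reduced resolvent, which is $0$ on $E_\lambda$ and $(\Delta-\lambda)^{-1}$ on $E_\lambda^\perp$. Both commute with $G$ and with the six operators above. Sobolev spaces of forms are denoted $H^s$.

\subsection{The Clifford algebra}

Let $\sA$ be the unital $\bC$-algebra of differential operators generated by $\partial,\db,\partial^*,\db^*$, and let $\sA_\lambda\coloneqq\sA/(\Delta-\lambda)$. Put $c_1=\lambda^{-1/2}\partial$ and $c_2=\lambda^{-1/2}\db$. For $a,b\in\{0,1\}^2$ set
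\[
|a|\coloneqq a_1+a_2,\qquad u_a\coloneqq c_1^{a_1}c_2^{a_2},\qquad f_{ab}\coloneqq u_a\,(c_1^*c_1c_2^*c_2)\,u_b^*\in\sA_\lambda.
\]
The following structure is described in \cite{JSZ}. We include the short proof.

\begin{lemma}\label{lem:clifford}
The following statements hold.
\begin{enumerate}
\item The $f_{ab}$ are matrix units for $\sA_\lambda\cong M_4(\bC)$.
\item If $a\neq b$, then $f_{ab}$ has a representative in $\sA$ of order at most $3$. The element $f_{aa}$ is represented by $(-1)^{|a|}\lambda^{-2}\partial\partial^*\db\db^*$ plus an operator of order at most $2$.
\item Each $u_a$ is isometric on $N_\lambda$, and $E_\lambda$ is the orthogonal sum of the four spaces $u_aN_\lambda$.
\item $W_\lambda^{p,q}=0$ for $p+q\geq n$, and $\dim E_\lambda=4\sum_{p,q}(n-p-q)\dim W_\lambda^{p,q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $\sA_\lambda$ we have $c_j^2=0$ and $c_jc_j^*+c_j^*c_j=1$, so for $j=1,2$ the elements
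\[
e^j_{00}=c_j^*c_j=1-c_jc_j^*,\qquad e^j_{10}=c_j,\qquad e^j_{01}=c_j^*,\qquad e^j_{11}=c_jc_j^*
\]
are $2\times2$ matrix units. As $c_1,c_1^*$ anticommute with $c_2,c_2^*$, we obtain (1), together with
\begin{equation}\label{eq:units}
f_{ab}=\pm e^1_{a_1b_1}e^2_{a_2b_2},\qquad f_{ba}=f_{ab}^*=\pm e^2_{b_2a_2}e^1_{b_1a_1},
\end{equation}
where the two signs agree. This gives (2). Point (3) follows because $f_{00}$ acts on $E_\lambda$ as the orthogonal projection onto $N_\lambda$.

For (4), the K\"ahler identities show that $\Lambda$ and $L'\coloneqq L+i\lambda^{-1}\partial\db$ preserve $N_\lambda$, and that $[\Lambda,\partial\db]=i\lambda$ on $N_\lambda$. Hence $[\Lambda,L']=n-1-\deg$ on $N_\lambda$. So $N_\lambda$ is a finite-dimensional $\mathfrak{sl}_2$-module whose space of lowest weight vectors is $W_\lambda$, and $W_\lambda^{p,q}$ has weight $p+q-n+1$.
\end{proof}

\subsection{Irreducible eigenvalues}

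Let $\Gamma\coloneqq G\times C_2$ act on forms, with $G$ acting linearly and $C_2$ by complex conjugation. Then $W_\lambda$ is an antilinear representation of $\Gamma$.

\begin{defn}
The eigenvalue $\lambda$ is \emph{irreducible} if the only $\Gamma$-stable bigraded subspaces of $W_\lambda$ are $0$ and $W_\lambda$. A $\bC$-linear endomorphism of $W_\lambda$ is \emph{admissible} if it is self-adjoint, preserves the bidegree and commutes with $\Gamma$. We extend such endomorphisms by zero on $W_\lambda^\perp$.
\end{defn}

\begin{lemma}\label{lem:irred}
If $\lambda$ is irreducible, then it satisfies the conclusion of Theorem B. If $\lambda$ is not irreducible, then there is a non-zero admissible $A$ with $\tr A=0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:clifford}(4), $W_\lambda\neq0$. Each $W_\lambda^{p,q}+W_\lambda^{q,p}$ is bigraded and $\Gamma$-stable. So is $W'\oplus\overline{W'}$, for any antilinear subrepresentation $W'\subset W_\lambda^{p,q}$ with $p\neq q$, and so is the complexification of any $G$-stable space of real forms in $W_\lambda^{p,p}$. This proves the first claim. For the second, take the orthogonal projection onto a proper non-zero $\Gamma$-stable bigraded subspace, and subtract a scalar.
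\end{proof}

\subsection{Variation of the Laplacian}

For a real function $\phi$, not necessarily invariant, we write $\Lambda_\phi$ and $\Delta_\phi$ for the operators of $\omega_\phi$. The operator $\Lambda_\phi$ is contraction with the bivector inverse to $\omega_\phi$, and the K\"ahler identities give
\begin{equation}\label{eq:laplacian}
\Delta_\phi=i[\db,[\partial,\Lambda_\phi]].
\end{equation}
Let $\dot\Delta(\phi)$ be the derivative of $\Delta_{t\phi}$ at $t=0$. By naturality of the Hodge Laplacian, $\dot\Delta(\phi\circ g^{-1})=g\dot\Delta(\phi)g^{-1}$ for all $g\in G$.

\begin{prop}\label{prop:variation}
There is a tensor $\tau=\sum y\otimes z\in\sA\otimes\sA$ such that $\dot\Delta(\phi)=\sum y\,\phi\,z$ for all $\phi$, and whose image in $\sA_\lambda\otimes\sA_\lambda$ is
\[
\lambda^2\sum_{a,b}(-1)^{|a|}f_{ba}\otimes f_{ab}.
\]
\end{prop}

\begin{proof}
The variation of $L$ is $\dot L=i[\partial,[\db,\phi]]$. Differentiating the inverse of a Hermitian matrix at the identity gives $\dot\Lambda=-\dot L^*=-i[\partial^*,[\db^*,\phi]]$. Since $\db$ anticommutes with $\partial$ and $\partial^*$, equation \eqref{eq:laplacian} yields
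\[
\dot\Delta(\phi)=[\partial,[\partial^*,[\db,[\db^*,\phi]]]].
\]
Define $\tau$ by the same formula in the bimodule $\sA\otimes\sA$, with $1\otimes1$ in place of $\phi$. For an even element $Y$ of a graded $\sA_\lambda$-bimodule,
\[
[c_j,[c_j^*,Y]]=e^j_{11}Y-e^j_{10}Ye^j_{01}+e^j_{01}Ye^j_{10}-Ye^j_{00}=-\sum_{k,l\in\{0,1\}}(-1)^ke^j_{lk}Ye^j_{kl}.
\]
Now apply this with $j=2$, then with $j=1$, and use \eqref{eq:units}.
\end{proof}

On functions this recovers the first variation formula of Apostolov, Jakobson and Kokarev \cite{AJK}.

\begin{eg}\label{eg:torus}
Let $M$ be a flat torus, and let $\pm k$ be the only frequencies with eigenvalue $\lambda$. Then $W_\lambda^{p,q}=e^{ik\cdot x}Z\oplus e^{-ik\cdot x}Z$, where $Z$ is the space of primitive $(p,q)$-forms on the complex hyperplane orthogonal to $k$. By Proposition \ref{prop:variation}, $\dot\Delta(\phi)$ compresses on this space to a $2\times2$ matrix tensored with $\id_Z$. So a multiplicity of $\dim Z$ survives to first order, for every $\phi$.
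\end{eg}

\section{Persistent Eigenvalues}

In this section we reduce our theorems to statements about metrics which are flat near a point. Let
\[
\sP\coloneqq\{\phi\in C^\infty(M,\bR)^G\mid\omega_\phi>0\}.
\]
This is a convex open subset of a Fr\'echet space. By the $\partial\db$-lemma and averaging, it accounts for every $G$-invariant metric in the class of $\omega$.

\begin{lemma}\label{lem:constant}
Let $J\subset(0,\infty)$ be a compact interval whose endpoints are not eigenvalues. Then the bigraded $\Gamma$-representation $\bigoplus_{\lambda\in J}W_\lambda$ does not change, up to isomorphism, when $\omega$ is replaced by a $G$-invariant K\"ahler metric which is sufficiently close in $C^\infty$.
\end{lemma}

\begin{proof}
The operator $\Delta\colon H^1\to H^{-1}$ is norm continuous in the metric, and hence so is its spectral projection for $J$. The image of this projection therefore has locally constant dimension. Each $\bigoplus_{\lambda\in J}W_\lambda^{p,q}$ is the kernel of a continuously varying map on this image, so its dimension is upper semicontinuous. By Lemma \ref{lem:clifford}(4), a combination of these dimensions with positive coefficients is locally constant. So each is locally constant, and the spaces vary continuously. The orthogonal projection for $\omega$ then gives the isomorphism.
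\end{proof}

\begin{defn}
The eigenvalue $\lambda$ is \emph{persistent} if there is a continuous function $\mu$ on a neighbourhood of $0$ in $\sP$, with $\mu(0)=\lambda$, such that $\mu(\phi)$ is an eigenvalue of $\Delta_\phi$ of multiplicity $\dim E_\lambda$. We call $\mu$ the \emph{branch} of $\lambda$.
\end{defn}

Let $\lambda_j(\phi)$ be the $j$th positive eigenvalue of $\Delta_\phi$ on all forms, counted with multiplicity.

\begin{lemma}\label{lem:baire}
There is a dense open set $\sO_j\subset\sP$ on which $\lambda_j(\phi)$ is a persistent eigenvalue for $\omega_\phi$, with branch $\lambda_j$.
\end{lemma}

\begin{proof}
The kernel of $\Delta_\phi$ has constant dimension, so $\lambda_j$ is continuous by the min-max principle. Its multiplicity is thus an upper semicontinuous function with positive integer values. On any non-empty open set it attains its minimum, and is constant near a point where it does so. We take $\sO_j$ to be the set where it is locally constant.
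\end{proof}

Persistence spreads from a $C^\infty$ neighbourhood to a $C^3$ neighbourhood.

\begin{prop}\label{prop:branch}
Suppose that $\lambda$ is persistent. Then the germ of its branch extends to a real-analytic function $\mu\colon\sU\to\bC$ on a ball $\sU$ about $0$ in $C^3(M,\bR)$, such that for all $\phi\in\sP\cap\sU$:
\begin{enumerate}
\item with $T\coloneqq(\mu(\phi)-\lambda)-(\Delta_\phi-\Delta)$, we have
\begin{equation}\label{eq:feshbach}
\sum_{l\geq0}\Pi\,T(RT)^l\,\Pi=0,
\end{equation}
\item $\mu(\phi)$ is a persistent positive eigenvalue for $\omega_\phi$,
\item $\mu(\phi)$ is irreducible for $\omega_\phi$ if and only if $\lambda$ is irreducible for $\omega$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $\phi\mapsto\Lambda_\phi$ is analytic from a ball in $C^3$ to bundle maps of class $C^1$, and these act boundedly on $H^1$, $L^2$ and $H^{-1}$. So \eqref{eq:laplacian} defines an analytic family $\Delta_\phi\colon H^1\to H^{-1}$.

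For $(\phi,\mu)$ near $(0,\lambda)$ in $C^3\times\bC$, put $T=(\mu-\lambda)-(\Delta_\phi-\Delta)$, and let $\Phi(\phi,\mu)\in\End(E_\lambda)$ be the left-hand side of \eqref{eq:feshbach}. The series converges because $R\colon H^{-1}\to H^1$ is bounded. The equation $\Delta_\phi\psi=\mu\psi$ is equivalent to the pair of equations $\psi=\Pi\psi+RT\psi$ and $\Pi T\psi=0$. Therefore
\[
\dim\ker(\Delta_\phi-\mu)=\dim\ker\Phi(\phi,\mu).
\]
Since $\Phi(0,\mu)=(\mu-\lambda)\id$, the implicit function theorem gives a ball $\sU$ on which $\tr\Phi(\phi,\mu)=0$ has a unique solution $\mu(\phi)$ in a small disc about $\lambda$, and this solution is analytic. By persistence it agrees with the branch near $0$ in $\sP$, where $\Phi(\phi,\mu(\phi))=0$.

Let $\phi\in\sP\cap\sU$. The analytic function $t\mapsto\Phi(t\phi,\mu(t\phi))$ vanishes for small $t$, hence on $[0,1]$. This proves (1), and shows that $\mu$ is an eigenvalue of multiplicity $\dim E_\lambda$ on the whole open set $\sP\cap\sU$, which gives (2). Point (3) follows by applying Lemma \ref{lem:constant} along the segment from $0$ to $\phi$.
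\end{proof}

The action of $G$ is faithful and $M$ is connected, so we may fix a point $o\in M$ with trivial stabiliser.

\begin{lemma}\label{lem:flat}
The potentials $\phi\in\sP$ for which $\omega_\phi$ is flat near $o$ are dense in $\sP$ for the $C^3$ norm.
\end{lemma}

\begin{proof}
Given $\phi\in\sP$, take holomorphic normal coordinates at $o$, so that $\omega_\phi=i\partial\db(|z|^2+\rho)$ with $\rho=O(|z|^4)$. Let $\chi$ be a cut-off function equal to $1$ near $0$, and put $\rho_\varepsilon=\chi(z/\varepsilon)\rho$. Then $\|\rho_\varepsilon\|_{C^3}=O(\varepsilon)$. For small $\varepsilon$, the potential $\phi-\sum_{g}\rho_\varepsilon\circ g$ lies in $\sP$ and defines a metric which is flat near $o$.
\end{proof}

\section{Analysis of Null Chains}

In this section we compute the most singular part of the $m$th variation of a persistent eigenvalue.

\begin{center}
\emph{In this section and the next, $\omega$ is flat on a ball $B$ about $o$ whose $G$-translates are disjoint.}
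\end{center}

We identify $B$ with a ball about the origin in $\bR^{2n}$, and trivialise forms on $B$ by the constant ones. Then elements of $\sA$ have constant coefficients, and $\Delta=-\frac12\sum_k\partial_k^2$ componentwise. In particular, eigenforms are real-analytic on $B$.

We extend $Q(\xi)=\xi\cdot\xi$ to a quadratic form on $\bC^{2n}$, and call $\xi$ \emph{null} if $Q(\xi)=0$. We also view $\xi$ as a constant complex $1$-form, with components $\xi'$ and $\xi''$ of types $(1,0)$ and $(0,1)$, so that $Q(\xi)=2\,\xi'\cdot\xi''$. Write $\epsilon(\xi)$ for exterior multiplication, and $\iota(\xi)$ for its transpose under the complex-bilinear metric. Replacing each $\partial_k$ by the $k$th coordinate of $\xi$ turns $\partial\partial^*\db\db^*$ into
\[
\sigma(\xi)\coloneqq\epsilon(\xi')\,\iota(\xi'')\,\epsilon(\xi'')\,\iota(\xi').
\]
This matrix is homogeneous of degree four in $\xi$, and is equal to its transpose.

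\subsection{The kernel of the resolvent}

\begin{lemma}\label{lem:kernel}
Let $k\geq1$. On $B\times B$, the kernel of $R^k$ has the form
\[
a_k(Q)\,Q^{1-n}+b_k(Q)\log Q+w_k(x,y),\qquad Q=Q(x-y),
\]
where $a_k,b_k$ are entire scalar functions and $w_k$ is real-analytic. The number $a_1(0)$ is non-zero and depends only on $n$. For $1\neq g\in G$, the kernel of $gR^k$ is real-analytic on $B\times B$.
\end{lemma}

\begin{proof}
By the series expansion of the Bessel function $Y_{n-1}$, the operator $\Delta-\mu$ on $\bR^{2n}$ has a fundamental solution
\[
h_\mu=a(\mu Q)\,Q^{1-n}+\mu^{n-1}b(\mu Q)\log Q,
\]
with $a,b$ entire and $a(0)\neq0$. Then $h\coloneqq\frac1{(k-1)!}\partial_\mu^{k-1}h_\mu|_{\mu=\lambda}$ is an even fundamental solution of $(\Delta-\lambda)^k$.

We have $(\Delta-\lambda)^kR^k=R^k(\Delta-\lambda)^k=1-\Pi$. So the distribution $w_k=R^k(x,y)-h(x-y)$ is annihilated by $(\Delta_x-\lambda)^{k+1}$ and by $(\Delta_y-\lambda)^{k+1}$. It is thus annihilated by the elliptic operator $(\Delta_x+\Delta_y-2\lambda)^{2k+1}$, and is real-analytic. The same argument applies to the kernel of $gR^k$ itself, because $gB\cap B=\emptyset$.
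\end{proof}

\subsection{Residues}

Fix $m\geq2$, and put $r=m-1$ and $[m]=\{1,\dots,m\}$. For points $x_1,\dots,x_m$ we write $Q_{ij}=Q(x_i-x_j)$.

\begin{defn}
For $I\subset[m]$, let $\sF_I$ be the ring of germs at the origin of those functions of distinct real points $(x_i)_{i\in I}$ which are polynomials in the $Q_{ij}^{-1}$ and $\log Q_{ij}$, for $i<j$ in $I$, with real-analytic coefficients.
\end{defn}

\begin{lemma}\label{lem:logs}
Each $f\in\sF_I$ is uniquely a polynomial in the $\log Q_{ij}$ with meromorphic coefficients. In particular, taking the constant term $f^\circ$ of this polynomial is a ring homomorphism.
\end{lemma}

\begin{proof}
Suppose that such a polynomial vanishes at real points. Then all its analytic continuations vanish on a small complex ball with the hypersurfaces $Q_{ij}=0$ removed. These hypersurfaces are irreducible and distinct. A small loop around a general point of one of them adds $2\pi\sqrt{-1}$ to the corresponding logarithm, and fixes the others. So at each point the polynomial vanishes on a translate of a lattice, and its coefficients are zero.
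\end{proof}

\begin{defn}
A \emph{null chain} is a point $\mathbf x=(x_1,\dots,x_m)\in(\bC^{2n})^m$ whose steps $\xi_j\coloneqq x_{j+1}-x_j$ are all null. It is \emph{regular} if every $\xi_j\neq0$, and $Q_{ij}\neq0$ whenever $|i-j|\geq2$.
\end{defn}

Null chains form an irreducible variety, and a sum of two or more null vectors need not be null. So regular null chains are dense among all null chains.

Let $\mathbf x$ be a regular null chain. As the steps can be moved independently, we can fix a holomorphic family $\mathbf x(t)$, for $t$ near $0$ in $\bC^r$, with $\mathbf x(0)=\mathbf x$ and $Q_{j,j+1}(\mathbf x(t))=t_j$. If $f\in\sF_{[m]}$ and $\mathbf x$ is close enough to the origin, then $f^\circ(\mathbf x(t))$ is a Laurent series in $t$.

\begin{defn}
The \emph{residue} $\res_{\mathbf x}(f)$ is the coefficient of $(t_1\cdots t_r)^{-n-3}$ in $f^\circ(\mathbf x(t))$. We call $f$ \emph{degenerate} if it is a sum of terms, each of which can be written without $Q_{j,j+1}^{-1}$ and $\log Q_{j,j+1}$ for some $j$.
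\end{defn}

The residue is linear and vanishes on degenerate functions. If $\emptyset\neq I\subsetneq[m]$, then the product of an element of $\sF_I$ and an element of $\sF_{[m]\setminus I}$ is degenerate, because $I$ separates some $j$ from $j+1$.

\subsection{Higher variations}

Let $\lambda$ be persistent, with branch $\mu$. Take real functions $\phi_1,\dots,\phi_m\in C_c^\infty(B)$ with pairwise disjoint supports, and set
\[
\phi=\sum_js_j\sum_{g\in G}\phi_j\circ g^{-1},\qquad\dot\Delta_j=\sum_{g\in G}g\dot\Delta(\phi_j)g^{-1}.
\]
The operator $\Lambda_\phi$ depends pointwise on $\omega_\phi$, and the supports are disjoint. So by \eqref{eq:laplacian}, modulo $(s_1^2,\dots,s_m^2)$ we have
\[
\Delta_\phi\equiv\Delta+\sum_js_j\dot\Delta_j,\qquad\mu(\phi)\equiv\lambda+\sum_{\emptyset\neq I\subset[m]}\mu_I\prod_{j\in I}s_j,
\]
where the second formula defines the numbers $\mu_I$. We say that a function of $(\phi_j)_{j\in I}$ has \emph{density} $f\in\sF_I$ if it equals $\int f\prod_{j\in I}\phi_j(x_j)\,dx$ whenever the supports are disjoint and close to the origin. A density is unique if it exists.

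\begin{defn}
For an admissible endomorphism $A$ of $W_\lambda$, let $K_A(x,y)$ be the kernel on $B\times B$ of the finite rank operator
\[
\sum_{a\in\{0,1\}^2}(-1)^{|a|}u_aAu_a^*.
\]
\end{defn}

This kernel is real-analytic, and we extend it holomorphically near the origin. The operator is self-adjoint and commutes with complex conjugation, which exchanges $c_1$ and $c_2$. Therefore
\begin{equation}\label{eq:transpose}
K_A(x,y)^T=K_A(y,x).
\end{equation}

\begin{thm}\label{thm:residue}
Each $\mu_I$ has a density $\ell_I\in\sF_I$. For every admissible $A$ and every regular null chain $\mathbf x$ close enough to the origin,
\[
\tr(A)\cdot\res_{\mathbf x}(\ell_{[m]})=\gamma_m\,\lambda^2\,\tr\bigl(K_A(x_1,x_m)\,\sigma(\xi_r)\cdots\sigma(\xi_1)\bigr),
\]
where $\gamma_m\neq0$ depends only on $m$, $n$ and $|G|$.
\end{thm}

\subsection{Proof of Theorem \ref{thm:residue}}

Take the coefficient of $\prod_{j\in I}s_j$ in \eqref{eq:feshbach}. As $R\Pi=\Pi R=0$, we get
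\begin{equation}\label{eq:expansion}
\mu_I\,\Pi=(-1)^{|I|-1}\sum_{(j_1,\dots,j_{|I|})}\Pi\dot\Delta_{j_{|I|}}R\cdots R\dot\Delta_{j_1}\Pi+\cdots,
\end{equation}
where the sum is over the orderings of $I$. Up to sign, each omitted term is a product of one or more numbers $\mu_J$ with an operator
\begin{equation}\label{eq:word}
\Pi\dot\Delta_{j_l}R^{k_{l-1}}\cdots R^{k_1}\dot\Delta_{j_1}\Pi,\qquad l\geq1,\quad k_i\geq1,
\end{equation}
such that the sets $J$ and the singletons $\{j_1\},\dots,\{j_l\}$ partition $I$.

Let $A\in\End(E_\lambda)$. By Proposition \ref{prop:variation}, the trace of $A$ against \eqref{eq:word} is a sum of terms
\[
\tr\bigl(A'\phi_{j_l}S_{l-1}\cdots S_1\phi_{j_1}\bigr),\qquad A'=z_1g_1^{-1}Ag_ly_l,\qquad S_i=z_{i+1}\,g_{i+1}^{-1}g_iR^{k_i}\,y_i,
\]
with $g_i\in G$ and $y_i,z_i\in\sA$. Such a term has the density
\begin{equation}\label{eq:density}
\tr\bigl(A'(x_{j_1},x_{j_l})\,S_{l-1}(x_{j_l},x_{j_{l-1}})\cdots S_1(x_{j_2},x_{j_1})\bigr).
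\end{equation}
The kernel of $A'$ is analytic, so this lies in $\sF_{\{j_1,\dots,j_l\}}$ by Lemma \ref{lem:kernel}. Taking the trace of \eqref{eq:expansion}, we see by induction on $|I|$ that $\ell_I$ exists.

Now let $I=[m]$, and take the trace of \eqref{eq:expansion} against an admissible $A$. The omitted terms have degenerate densities. In the remaining terms \eqref{eq:density} has $r$ factors $S_i$. The $i$th is singular only in $Q_{j_ij_{i+1}}$, and is analytic unless $g_i=g_{i+1}$. So the density is degenerate unless all the $g_i$ are equal and the ordering is $(1,\dots,m)$ or its reverse. As $A$ commutes with $G$, each common value of the $g_i$ gives the same contribution. It remains to find the residue of the density of
\begin{equation}\label{eq:forward}
\tr\bigl(A\,\dot\Delta(\phi_m)R\cdots R\,\dot\Delta(\phi_1)\bigr),
\end{equation}
and of the same expression in the reverse order.

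In \eqref{eq:forward} we have $S_i=z_{i+1}y_iR$. For $v\in\sA$, the operator $v(\Delta-\lambda)R=v-v\Pi$ has a kernel which agrees with an analytic one off the diagonal. Also $\Delta-\lambda$ annihilates $A$ on both sides. Hence, up to degenerate terms, we may calculate with all the $y_i$ and $z_i$ in $\sA_\lambda$. Using Proposition \ref{prop:variation} and $A=f_{00}Af_{00}$, we may replace \eqref{eq:forward} by
\begin{equation}\label{eq:reduced}
\lambda^{2m}\sum(-1)^{|a^1|+\dots+|a^m|}\tr\bigl(u_{a^1}Au_{a^m}^*\,\phi_m\,f_{a^ma^{m-1}}R\cdots\phi_2\,f_{a^2a^1}R\,\phi_1\bigr).
\end{equation}
Here the sum is over $a^1,\dots,a^m\in\{0,1\}^2$, and we use the representatives of Lemma \ref{lem:clifford}(2).

If $v\in\sA$ has order $s$, then by Lemma \ref{lem:kernel} the logarithm-free part of the kernel of $vR$ has a pole of order at most $n-1+s$ along $Q=0$. For $v=\partial\partial^*\db\db^*$, the pole of order $n+3$ arises only when all four derivatives fall on the power of $Q$. Up to poles of lower order, it is
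\[
\kappa\,\sigma(x-y)\,Q(x-y)^{-n-3},\qquad\kappa=16(n-1)n(n+1)(n+2)\,a_1(0)\neq0.
\]
So only the terms of \eqref{eq:reduced} with $a^1=\dots=a^m=a$ contribute to the residue. Each of their $r$ factors $f_{aa}R$ contributes $(-1)^{|a|}\lambda^{-2}\kappa\,\sigma(\xi_j)$. Since $m+r$ is odd, the residue for \eqref{eq:forward} is
\[
\kappa^r\lambda^2\tr\bigl(K_A(x_1,x_m)\,\sigma(\xi_r)\cdots\sigma(\xi_1)\bigr).
\]
In the same way, the reverse order gives
\[
\kappa^r\lambda^2\tr\bigl(K_A(x_m,x_1)\,\sigma(-\xi_1)\cdots\sigma(-\xi_r)\bigr).
\]
These are equal, by transposition and \eqref{eq:transpose}. The theorem follows, with $\gamma_m=2|G|(-\kappa)^r$. \qed

\section{The Algebra of Null Symbols}

In this section we show that the right-hand side in Theorem \ref{thm:residue} determines $A$.

Let $P^{p,q}$ be the space of constant primitive $(p,q)$-forms. We call $(p,q)$ \emph{interior} if $p,q\geq1$ and $p+q\leq n$. For such a pair, $P^{p,q}$ is the irreducible representation of $\mathfrak{sl}_n(\bC)=\mathfrak{su}(n)\otimes\bC$ with highest weight $\varpi_p+\varpi_{n-q}$. These representations are non-trivial and pairwise non-isomorphic.

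\begin{defn}
Let $\sS$ be the linear span of all non-empty products of matrices $\sigma(\xi)$ with $\xi$ null.
\end{defn}

\begin{prop}\label{prop:algebra}
The algebra $\sS$ preserves the bidegree and commutes with $L$ and $\Lambda$. It annihilates $P^{p,q}$ unless $(p,q)$ is interior, and restriction gives an isomorphism
\[
\sS\xrightarrow{\ \sim\ }\prod_{(p,q)\text{ interior}}\End(P^{p,q}).
\]
If $\xi$ is null and $\xi',\xi''\neq0$, then $\sS\sigma(\xi)\sS=\sS$.
\end{prop}

\begin{proof}
For null $\xi$, the four factors of $\sigma(\xi)$ anticommute and have square zero. The bracket of $L$ or $\Lambda$ with one factor is a multiple of a different factor, so $L$ and $\Lambda$ commute with $\sigma(\xi)$. It is clear that $\sigma(\xi)$ preserves the bidegree, has square zero, and annihilates forms with $p=0$ or $q=0$. By the Lefschetz decomposition, $\sS$ acts faithfully on the sum $P$ of the interior $P^{p,q}$.

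Suppose that $\xi',\xi''\neq0$. As $\xi'\cdot\xi''=0$, there is a unitary coframe $\theta_1,\dots,\theta_n$ with $\xi'\in\bC\theta_1$ and $\xi''\in\bC\bar\theta_2$. For interior $(p,q)$, choose disjoint $I,J\subset\{3,\dots,n\}$ of sizes $p-1$ and $q-1$. Then $\sigma(\xi)$ sends the primitive form $\theta_2\wedge\theta_I\wedge\bar\theta_1\wedge\bar\theta_J$ to a non-zero multiple of $\theta_1\wedge\theta_I\wedge\bar\theta_2\wedge\bar\theta_J$. So $\sigma(\xi)$ is non-zero on every interior $P^{p,q}$, and the last claim will follow from the isomorphism.

Since $\sigma(\xi)^*=\sigma(\bar\xi)$, the algebra $\sS$ is a product of matrix algebras. It is normalised by $\mathrm{SU}(n)$, so the representation $\rho$ of $\mathfrak{sl}_n$ on $P$ acts on $\sS$ by derivations. Each derivation of $\sS$ is the bracket with a unique element of $[\sS,\sS]$. Hence $\rho=\rho_1+\rho_2$, where $\rho_1$ is a representation with values in $\sS$, and $\rho_2$ is a representation commuting with $\sS$.

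Both preserve $P^{p,q}$, which is therefore a tensor product $V_1\otimes V_2$ of irreducible representations, with $\rho_i$ acting on $V_i$. If $V_1$ were trivial, then $\rho$ would commute with the non-zero nilpotent map $\sigma(\xi)$, contradicting Schur's Lemma. If $V_2$ were also non-trivial, then $\End(V_1)$ and $\End(V_2)$ would each contain the trivial and the adjoint representations. This would give $\dim\End_{\mathfrak{sl}_n}(P^{p,q})\geq2$, which is again impossible.

Therefore $\rho_2=0$ and $\rho(\mathfrak{sl}_n)\subset\sS$. The interior $P^{p,q}$ are irreducible, non-trivial and pairwise non-isomorphic, so the density theorem gives the isomorphism.
\end{proof}

\begin{prop}\label{prop:detect}
Let $A_1,\dots,A_\nu$ be admissible endomorphisms belonging to distinct positive eigenvalues, and let $K=\sum_iK_{A_i}$. Suppose that for each $m\geq2$,
\[
\tr\bigl(K(x_1,x_m)\,\sigma(\xi_r)\cdots\sigma(\xi_1)\bigr)=0
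\]
for all regular null chains close enough to the origin. Then every $A_i$ is zero.
\end{prop}

\begin{proof}
By density, the identity holds for all null chains near the origin. Rescale all but two of the steps by a factor $t$, divide by the resulting power of $t$, and let $t\to0$. We obtain
\[
\tr\bigl(K(y,y+\xi+\zeta)\,S_3\,\sigma(\xi)\,S_2\,\sigma(\zeta)\,S_1\bigr)=0
\]
for all $S_1,S_2,S_3\in\sS$, all small $y$, and all small null $\xi$ and $\zeta$. Here one neighbourhood serves for all the $S_i$, because finitely many products span $\sS$.

If $\xi',\xi'',\zeta',\zeta''$ are non-zero, then Proposition \ref{prop:algebra} shows that $\tr(K(y,y+\xi+\zeta)S)=0$ for all $S\in\sS$. The tangent spaces to the null cone at non-proportional $\xi$ and $\zeta$ together span $\bC^{2n}$, so these sums $\xi+\zeta$ contain an open set. As $K$ is holomorphic,
\begin{equation}\label{eq:vanish}
\tr\bigl(K(y,x)S\bigr)=0\qquad\text{for all $S\in\sS$ and all $x,y$ near the origin.}
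\end{equation}

Choose orthonormal eigenbases for the $A_i$ consisting of forms of pure type. Let $\alpha\in W_\lambda^{p,q}$ be one of these forms, let $t_\alpha$ be the corresponding eigenvalue of $A_i$, and put $k=n-p-q\geq1$. By the K\"ahler identities, $\alpha$, $c_1\alpha$ and $c_2\alpha$ are primitive, and $\Lambda c_1c_2\alpha=i\alpha$. Since $\Lambda L\alpha=k\alpha$, we have
\[
c_1c_2\alpha=\beta_\alpha+ik^{-1}L\alpha,\qquad\beta_\alpha\text{ primitive},\qquad\|\beta_\alpha\|^2=1-k^{-1}.
\]
It follows from Lemma \ref{lem:clifford}(3) that, as $\alpha$ varies, the eigenforms $\alpha$, $c_1\alpha$, $c_2\alpha$, $\beta_\alpha$ are pairwise orthogonal. Give them the weights
\[
(1+k^{-1})t_\alpha,\qquad-t_\alpha,\qquad-t_\alpha,\qquad t_\alpha
\]
respectively, and write $w_\eta$ for the weight of a form $\eta$ in this list. Because $S$ commutes with $L$ and $\Lambda$, equation \eqref{eq:vanish} for real $x,y$ reads
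\[
\sum_\eta w_\eta\,\langle S\eta(y),\eta(x)\rangle=0,
\]
where $\langle-,-\rangle$ is the Hermitian product. By Proposition \ref{prop:algebra}, the sum of $w_\eta\,\eta(y)\otimes\overline{\eta(x)}$ over the forms $\eta$ of any one interior bidegree vanishes near the origin.

An eigenform on a connected manifold which vanishes on a non-empty open set is zero \cite{Aro,AKS}. Applying polynomials in $\Delta$, the same holds for finite sums of eigenforms. So the non-zero $\eta$ remain linearly independent near the origin, and $w_\eta=0$ for each non-zero $\eta$ of interior bidegree.

Every $\alpha$ provides such a form. If $p,q\geq1$ we take $\alpha$ itself. If $p>q=0$ we take $c_2\alpha$, and if $q>p=0$ we take $c_1\alpha$. If $p=q=0$ we take $\beta_\alpha$, which is non-zero because $k=n\geq2$. Hence every $t_\alpha$ is zero.
\end{proof}

\section{The Generic Spectrum}

We can now prove the theorems of the introduction. We no longer assume that $\omega$ is flat near $o$.

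\subsection{Proof of Theorems A and B}

By Lemmas \ref{lem:irred} and \ref{lem:baire}, it suffices to show that a persistent eigenvalue $\lambda$ is irreducible, for then Theorem B holds on $\bigcap_j\sO_j$. By Proposition \ref{prop:branch} and Lemma \ref{lem:flat}, we may assume that the metric is flat near $o$.

Let $A$ be admissible with $\tr A=0$. The left-hand side in Theorem \ref{thm:residue} vanishes for every $m$, so $A=0$ by Proposition \ref{prop:detect}. Thus $\lambda$ is irreducible, by Lemma \ref{lem:irred}. This proves Theorem B, and Theorem A is the case $G=1$. \qed

\begin{remark}
By Lemma \ref{lem:constant}, irreducibility of the $j$th positive eigenvalue is an open condition on the space of all $G$-invariant K\"ahler metrics on $M$. We have shown that it holds on a dense subset of each class. So Theorems A and B also hold generically when the class is allowed to vary.
\end{remark}

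\subsection{Proof of Theorem C}

Fix indices $j_1,\dots,j_\nu$ and a non-zero polynomial $F$ over $\bQ$. Consider the set of $\phi\in\bigcap_i\sO_{j_i}$ for which the numbers $\lambda_{j_i}(\phi)$ are distinct and form a zero of $F$. There are countably many such sets, and each is locally closed. So it suffices to show that each has empty interior.

Suppose not, and take an interior point as the base metric. Let $\mu^1,\dots,\mu^\nu$ be the branches given by Proposition \ref{prop:branch}, on a ball $\sU$ small enough that they remain distinct. By analyticity along segments, $F(\mu^1,\dots,\mu^\nu)=0$ on $\sP\cap\sU$. Replace $F$ by a non-zero polynomial of least degree with this property.

Now take as base metric any point of $\sP\cap\sU$ which is flat near $o$. Let $\lambda^i$ and $F_i$ be the values there of $\mu^i$ and $(\partial_iF)(\mu^1,\dots,\mu^\nu)$. The coefficient of $s_1\cdots s_m$ in the relation is $\sum_iF_i\,\mu^i_{[m]}$, plus multiples of products of two or more numbers $\mu^i_J$ whose index sets partition $[m]$. These products have degenerate densities, so
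\[
\sum_iF_i\res_{\mathbf x}(\ell^i_{[m]})=0.
\]
Apply Theorem \ref{thm:residue} to the identity of each $W_{\lambda^i}$. We see that the endomorphisms
\[
A_i=\frac{(\lambda^i)^2F_i}{\dim W_{\lambda^i}}\,\id_{W_{\lambda^i}}
\]
satisfy the hypothesis of Proposition \ref{prop:detect}. Hence every $F_i$ is zero.

By Lemma \ref{lem:flat} and continuity in the $C^3$ norm, each $(\partial_iF)(\mu^1,\dots,\mu^\nu)$ vanishes on all of $\sP\cap\sU$. By minimality each $\partial_iF$ is the zero polynomial. So $F$ is a non-zero constant, a contradiction. \qed

\subsection{The ten types of eigenspace}

Suppose finally that $H$ has index two in $G$, and let $V$ be an irreducible complex representation of $H$. Let $X$ and $U$ be irreducible $\bR$-linear representations of $H$ and of $G$ whose complexifications contain $V$. Let $W$ be the irreducible antilinear representation of $G$ which contains $V$.

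Dyson's Tenfold Way \cite{Dys}, in the form given in \cite[Ch.\ 4, App.\ A]{RT}, assigns to $V$ one of ten types. The type determines the endomorphism rings of $X$, $U$ and $W$, and the ratios $\dim_\bC W/\dim_\bC V$ and $\dim_\bR U/\dim_\bC V$. These are the five rows of Table \ref{tab:ten}.

\begin{table}[h]
\caption{The generic value of $\dim_\bC W_\lambda^{p,q}/\dim_\bC V$}\label{tab:ten}
\begin{tabular}{lcccccccccc}
\toprule
Type of $V$&I&II&III&IV&V&VI&VII&VIII&IX&X\\
\midrule
$\End(X)$&$\bR$&$\bR$&$\bR$&$\bC$&$\bC$&$\bC$&$\bC$&$\bH$&$\bH$&$\bH$\\
$\End(U)$&$\bR$&$\bC$&$\bR$&$\bC$&$\bR$&$\bH$&$\bC$&$\bH$&$\bC$&$\bH$\\
$\End(W)$&$\bR$&$\bH$&$\bC$&$\bC$&$\bR$&$\bH$&$\bC$&$\bH$&$\bR$&$\bC$\\
\midrule
$p\neq q$&1&2&2&2&1&2&2&2&1&2\\
$p=q$&1&2&2&2&2&4&4&2&2&4\\
\bottomrule
\end{tabular}
\end{table}

\begin{cor}
For a generic $G$-invariant metric in the class of $\omega$, if $V$ occurs in $W_\lambda^{p,q}$, then $\dim_\bC W_\lambda^{p,q}/\dim_\bC V$ is as in Table \ref{tab:ten}.
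\end{cor}

\begin{proof}
By Theorem B, $W_\lambda^{p,q}$ is isomorphic to $W$ if $p\neq q$, and to the complexification of one such $U$ if $p=q$.
\end{proof}

\begin{eg}
If $G$ is generated by an antiholomorphic involution, then only type I occurs. So the conclusion of Theorem A holds for a generic metric compatible with a given real structure on $M$.

If $G=\langle g\rangle$ has order four and $g$ is antiholomorphic, then the non-trivial character of $H$ has type II. An eigenspace $W_\lambda^{p,q}$ on which $g^2$ acts by $-1$ is then generically of dimension two.

If $G=S_3$ and $H=C_3$, then the non-trivial characters of $H$ have type V. An eigenspace $W_\lambda^{p,q}$ containing one of them is generically of dimension one if $p\neq q$, and of dimension two if $p=q$.
\end{eg}

\begin{thebibliography}{99}

\bibitem{AEKMS} L. F. Alday, B. Eden, G. P. Korchemsky, J. Maldacena and E. Sokatchev, \emph{From correlation functions to Wilson loops}, J. High Energy Phys. (2011), no. 9, 123.

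\bibitem{AJK} V. Apostolov, D. Jakobson and G. Kokarev, \emph{An extremal eigenvalue problem in K\"ahler geometry}, J. Geom. Phys. \textbf{91} (2015), 108--116.

\bibitem{Aro} N. Aronszajn, \emph{A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order}, J. Math. Pures Appl. (9) \textbf{36} (1957), 235--249.

\bibitem{AKS} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. \textbf{4} (1962), 417--453.

\bibitem{BW} D. D. Bleecker and L. C. Wilson, \emph{Splitting the spectrum of a Riemannian manifold}, SIAM J. Math. Anal. \textbf{11} (1980), 813--818.

\bibitem{Dys} F. J. Dyson, \emph{The threefold way. Algebraic structure of symmetry groups and ensembles in quantum mechanics}, J. Math. Phys. \textbf{3} (1962), 1199--1215.

\bibitem{EPS} A. Enciso and D. Peralta-Salas, \emph{Nondegeneracy of the eigenvalues of the Hodge Laplacian for generic metrics on 3-manifolds}, Trans. Amer. Math. Soc. \textbf{364} (2012), 4207--4224.

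\bibitem{FHL} O. F\"urst, E.-M. Hekkelman and M. Leimbach, \emph{Generic properties of the Laplace spectrum and eigenfunctions}, arXiv:2610.40859 (2026).

\bibitem{GH} M. E. Gier and P. D. Hislop, \emph{The multiplicity of eigenvalues of the Hodge Laplacian on 5-dimensional compact manifolds}, J. Geom. Anal. \textbf{26} (2016), 3176--3193; arXiv:1501.06165.

\bibitem{Hen} D. Henry, \emph{Perturbation of the boundary in boundary-value problems of partial differential equations}, London Math. Soc. Lecture Note Ser. 318, Cambridge University Press, 2005.

\bibitem{Huy} D. Huybrechts, \emph{Complex geometry: an introduction}, Universitext, Springer, 2005.

\bibitem{JSZ} D. Jakobson, A. Strohmaier and S. Zelditch, \emph{On the spectrum of geometric operators on K\"ahler manifolds}, J. Mod. Dyn. \textbf{2} (2008), 701--718.

\bibitem{MS} E. Morozov and E. Shelukhin, \emph{Generic equivariant simplicity of the spectrum of Laplace-type operators with finite symmetry}, arXiv:2611.15832 (2026).

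\bibitem{PS} Y. Privat and M. Sigalotti, \emph{The squares of the Laplacian-Dirichlet eigenfunctions are generically linearly independent}, ESAIM Control Optim. Calc. Var. \textbf{16} (2010), 794--805.

\bibitem{RT} D. Rumynin and J. Taylor, \emph{Dyson's Tenfold Way, revisited}, arXiv:2611.24427 (2026).

\bibitem{Uhl} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. \textbf{98} (1976), 1059--1078.

\bibitem{Wig} E. P. Wigner, \emph{Group theory and its application to the quantum mechanics of atomic spectra}, Academic Press, 1959.

\bibitem{Zel} S. Zelditch, \emph{On the generic spectrum of a Riemannian cover}, Ann. Inst. Fourier (Grenoble) \textbf{40} (1990), 407--442.

\end{thebibliography}

\end{document}
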